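# Klein's paradox for δ-shells by the product rule and a Neumann series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mas and Pizzichillo proved that Dirac operators with small potentials squeezed onto a closed $C^2$ surface converge, in the strong resolvent sense, to a δ-shell operator with a renormalized coupling constant. We derive their theorem from one exact product-rule identity and one Neumann series. No smallness is needed. The self-adjointness and Sobolev regularity of the limit operator are proved along the way, rather than assumed. The same identity gives norm resolvent convergence, with the exact rate $\varepsilon^{1/2}$, for an explicit class of potentials that includes theirs.

## 1. Introduction

### 1.1 Setting

Write $L^2=L^2(\mathbb R^3;\mathbb C^4)$ and $H^1=H^1(\mathbb R^3;\mathbb C^4)$. Inner products are antilinear in the first argument. The free Dirac operator
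$$H=-i\alpha\cdot\nabla+m\beta,\qquad m>0,$$
is self-adjoint on $H^1$. The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute, and have square $I$.

Let $\Omega_+$ be a bounded $C^2$ domain with boundary $\Sigma$, outer normal $\nu$ and surface measure $\sigma$. Put $\Omega_-=\mathbb R^3\setminus\overline{\Omega_+}$. Let $d$ be the signed distance to $\Sigma$, negative in $\Omega_+$. Fix $\eta_0>0$ so small that $x=y+t\nu(y)$, $y\in\Sigma$, defines $C^1$ coordinates on $\{|d|<2\eta_0\}$. On this set $d$ is $C^2$, with $d(x)=t$ and $\nabla d(x)=\nu(y)$ [GT, §14.6].

Let $0<\eta\le\eta_0$, and let $V\in L^\infty(\mathbb R)$ be real and supported in $[-\eta,\eta]$. Put
$$q(t)=\eta V(\eta t),\qquad a=\int V=\int q,\qquad \mathbf V_\varepsilon=\frac1\varepsilon\, q\Big(\frac d\varepsilon\Big)\quad(0<\varepsilon\le\eta_0).$$
Let $B=I$ (the electrostatic case) or $B=\beta$ (the Lorentz scalar case). Since $\mathbf V_\varepsilon$ is bounded,
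$$A_\varepsilon=H+B\mathbf V_\varepsilon$$
is self-adjoint on $H^1$. Finally, put $u=|q|^{1/2}$ and $v=\operatorname{sgn}(q)\,u$, and define an operator on $L^2(\mathbb R)$ by
$$Kf(t)=\frac i2\,u(t)\int\operatorname{sgn}(t-r)\,v(r)f(r)\,dr .$$

**Theorem (Mas–Pizzichillo [MP, Theorem 1.2]).** *There are $\eta_0,\delta>0$, depending only on $\Sigma$, such that if $0<\eta\le\eta_0$ and $\|V\|_\infty\le\delta/\eta$, then*
$$H+\mathbf V_\varepsilon\to H+\lambda_e\delta_\Sigma,\qquad H+\beta\mathbf V_\varepsilon\to H+\lambda_s\beta\,\delta_\Sigma$$
*in the strong resolvent sense as $\varepsilon\to0$, where*
$$\lambda_e=\int v\,(1-K^2)^{-1}u\in\mathbb R,\qquad \lambda_s=\int v\,(1+K^2)^{-1}u\in\mathbb R .$$

The limit operators are defined in [MP] through layer potentials. We recall that definition in §3.1.

### 1.2 Results

To treat both cases together, set
$$(c,s,\kappa)=\begin{cases}(\cos,\ \sin,\ -1)&\text{if }B=I,\\ (\cosh,\ \sinh,\ +1)&\text{if }B=\beta,\end{cases}
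\qquad\qquad \lambda=\frac{2s(a/2)}{c(a/2)} .$$
Thus $s'=c$ and $c'=\kappa s$, and $\lambda$ is $2\tan(a/2)$ or $2\tanh(a/2)$.

Let $A_0$ act as $H$ in each of $\Omega_\pm$. Its domain consists of those $\psi\in H^1(\Omega_+;\mathbb C^4)\oplus H^1(\Omega_-;\mathbb C^4)$ whose traces $\psi_\pm$ satisfy the usual shell condition
$$i(\alpha\cdot\nu)(\psi_+-\psi_-)+\tfrac\lambda2B(\psi_++\psi_-)=0 .\tag{1}$$

**Theorem 1.** *If $B=I$, assume that $\lambda$ is finite and $\lambda\ne\pm2$. If $B=\beta$, no assumption is needed. Then:*

*(a) $A_0$ is self-adjoint, and $A_\varepsilon\to A_0$ in the strong resolvent sense.*

*(b) $A_0$ is the operator $H+\lambda B\delta_\Sigma$ of [MP].*

*(c) If $\|V\|_{L^1}<2$, then $1+\kappa K^2$ is invertible and $\int v\,(1+\kappa K^2)^{-1}u=\lambda$.*

**Theorem 1 contains the Mas–Pizzichillo theorem, with any $\delta<\pi/4$.** Indeed, their hypothesis then gives $|a|\le\|V\|_{L^1}\le2\delta<\pi/2<2$. Hence $|\lambda|<2$, and all three parts apply.

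**Theorem 2.** *Let $B=\beta$, or let $B=I$ and $\sup_{r<t}\big|\int_r^tV\big|<\pi/2$. For each $z\in\mathbb C\setminus\mathbb R$ there is a constant $C$ such that*
$$\|(A_\varepsilon-z)^{-1}-(A_0-z)^{-1}\|\le C\varepsilon^{1/2}\qquad(0<\varepsilon\le\eta_0).$$
*Unless $V=0$, this norm is also at least $C'\varepsilon^{1/2}$ for some $C'>0$ and all small $\varepsilon$.*

### 1.3 Earlier proofs

Šeba [S] found the nonlinear dependence of $\lambda$ on $V$ in one dimension. In higher dimensions there are two approaches.

*Integral operators.* The proof in [MP] factorizes the resolvent and passes to the limit in singular integrals over parallel surfaces, using maximal function estimates. Behrndt, Holzmann and Stelzer-Landauer developed this approach in Sobolev spaces on $\Sigma$ and obtained norm resolvent convergence at every rate $\varepsilon^{1/2-r}$, $0<r<1/2$. They assume an implicit smallness condition in [BHS1]. In [BHS2] they treat profiles of one sign under an explicit condition, which they show to be sharp. In our setting it reads $|a|<\pi/2$ for $B=I$ and is void for $B=\beta$.

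*Graph limits.* The simplest earlier argument I know is due to Hughes [Hu] in one dimension. It was extended to smooth curves by Cassano, Lotoreichik, Mas and Tušek [CLMT], and to smooth surfaces by Zreik [Z]. It needs no smallness. One multiplies an element of the limit domain by a matrix exponential that removes its jump, differentiates the exponential in tubular coordinates, and estimates the curvature remainder.

That argument starts from a substantial theorem: the limit operator is self-adjoint on a domain of piecewise $H^1$ functions. This is proved in [OV, BH, BEHL] using boundary integral operators on fractional Sobolev spaces.

### 1.4 What is new

The exponential factor used below is the one from [Hu, CLMT, Z]. The new step is to write it as $c_\varepsilon+s_\varepsilon J$, with scalar coefficients and a fixed matrix field $J$, and to apply it to an arbitrary $w\in H^1(\mathbb R^3)$. Leaving $H(Jw)$ unexpanded gives
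$$A_\varepsilon(c_\varepsilon w+s_\varepsilon Jw)=c_\varepsilon Hw+s_\varepsilon H(Jw).$$
This identity has no remainder, and it also holds at $\varepsilon=0$. There a Neumann series solves the resolvent equation. This removes both the remainder estimate and the self-adjointness and regularity theorem on which the graph-limit proof rests.

The proof of Theorem 1(a), in §2, uses no result about shell operators and no integral kernel. Section 3 translates the conclusion into the notation of [MP]. The classical Plemelj formula appears only there, because the definition in [MP] is written in terms of a singular integral.

For Theorem 1 the contribution is the proof: convergence without smallness and the closed forms of the constants appear in the works above. In Theorem 2, the endpoint rate, the matching lower bound and the explicit condition for sign-changing profiles are new to my knowledge. Several of the cited papers also treat mixed or variable couplings, or unbounded surfaces. We do not consider these.

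## 2. Proof of Theorem 1(a)

**Notation.** Choose $\chi\in C_c^\infty((-2\eta_0,2\eta_0);[0,1])$ equal to $1$ on $[-\eta_0,\eta_0]$, and set
$$n=\chi(d)\nabla d,\qquad J=-i(\alpha\cdot n)B .$$
Both are $C^1$ and compactly supported in $\mathbb R^3$. Since $(\alpha\cdot n)^2=|n|^2$, each matrix $J(x)$ has norm at most $1$. The anticommutation relations give
$$J^2=\kappa,\qquad i(\alpha\cdot n)J=B\qquad\text{on }\{|d|\le\eta_0\}.\tag{2}$$
In particular, $c(t)+s(t)J=e^{tJ}$ on this set.

Let $\theta$ be a primitive of $q$. It is Lipschitz, it is constant on $(-\infty,-1]$ and on $[1,\infty)$, and $\theta(1)-\theta(-1)=a$. Choose the constant of integration so that
$$|s(\theta(\pm1))|<|c(\theta(\pm1))| .\tag{3}$$
For $B=\beta$ every choice works. For $B=I$, the assumption $\lambda\neq\pm2$ lets us write $a=k\pi+b$ with $k\in\mathbb Z$ and $|b|<\pi/2$. We can then take $\theta(-1)=-b/2$, so that $\theta(1)=k\pi+b/2$.

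Put $\theta_\varepsilon=\theta(d/\varepsilon)$ for $\varepsilon>0$, and $\theta_0=\theta(\operatorname{sgn}d)$. For $0\le\varepsilon\le\eta_0$ define
$$c_\varepsilon=c(\theta_\varepsilon),\qquad s_\varepsilon=s(\theta_\varepsilon),\qquad U_\varepsilon=c_\varepsilon+s_\varepsilon J .$$
The scalar functions $c_\varepsilon,s_\varepsilon$ are uniformly bounded. They equal $c_0,s_0$ outside the layer $\{|d|<\varepsilon\}$.

**Step 1: the identity.** *For $0\le\varepsilon\le\eta_0$ and $w\in H^1$, we have $U_\varepsilon w\in D(A_\varepsilon)$ and*
$$A_\varepsilon U_\varepsilon w=c_\varepsilon Hw+s_\varepsilon H(Jw).\tag{4}$$

Let $\varepsilon>0$. The functions $c_\varepsilon,s_\varepsilon$ are bounded and Lipschitz, and $Jw\in H^1$. Hence $U_\varepsilon w\in H^1$. Since $\nabla\theta_\varepsilon=\mathbf V_\varepsilon n$ almost everywhere, the product rule gives
$$H(U_\varepsilon w)=c_\varepsilon Hw+s_\varepsilon H(Jw)-\mathbf V_\varepsilon\, i(\alpha\cdot n)(\kappa s_\varepsilon+c_\varepsilon J)w .$$
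By (2), in the layer we have
$$i(\alpha\cdot n)(\kappa s_\varepsilon+c_\varepsilon J)=i(\alpha\cdot n)JU_\varepsilon=BU_\varepsilon .$$
This proves (4).

Let $\varepsilon=0$. The functions $c_0,s_0$ are constant on each of $\Omega_\pm$, so we only need to check (1) for $\psi=U_0w$. Put $h=e^{\frac12(\theta(1)+\theta(-1))J}\,w|_\Sigma$. Then
$$\psi_\pm=e^{\mp aJ/2}h=c(a/2)h\mp s(a/2)Jh .$$
By (2), the left side of (1) equals $-2s(a/2)Bh+\lambda c(a/2)Bh$, which is zero.

**Step 2: the Neumann series.** Let $z=\pm i\mu$ with $\mu>0$, and define
$$Q=(H-z)^{-1},\qquad T=(H-z)JQ,\qquad M_\varepsilon=c_\varepsilon+s_\varepsilon T .$$
Then (4) becomes an identity of operators on $L^2$:
$$(A_\varepsilon-z)U_\varepsilon Q=M_\varepsilon\qquad(0\le\varepsilon\le\eta_0).\tag{5}$$

By Plancherel's theorem,
$$\|(H-z)w\|^2=\|\nabla w\|^2+(m^2+\mu^2)\|w\|^2 .$$
Apply this to $Jw$, using $\nabla(Jw)=J\nabla w+(\nabla J)w$ and $\|J(x)\|\le1$. With $L=\sup_x\big(\sum_j\|\partial_jJ(x)\|^2\big)^{1/2}$, the triangle inequality gives
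$$\|(H-z)Jw\|\le\|(H-z)w\|+L\|w\|.$$
Since $\|Q\|\le1/\mu$, it follows that
$$\|T\|\le1+L/\mu .\tag{6}$$
By (3), $c_0$ is bounded away from zero and $\rho:=\|s_0/c_0\|_\infty<1$. Fix $\mu$ so large that $\rho(1+L/\mu)<1$. Then
$$M_0=c_0\big(1+(s_0/c_0)T\big)$$
has a bounded inverse, by the Neumann series.

**Step 3: self-adjointness.** The domain of $A_0$ is dense, since it contains $C_c^\infty(\mathbb R^3\setminus\Sigma;\mathbb C^4)$. For $\psi\in D(A_0)$, the divergence theorem gives
$$\begin{aligned}-2\operatorname{Im}\langle\psi,A_0\psi\rangle&=\int_\Sigma\big(\langle\psi_+,(\alpha\cdot\nu)\psi_+\rangle-\langle\psi_-,(\alpha\cdot\nu)\psi_-\rangle\big)\,d\sigma\\&=\operatorname{Re}\int_\Sigma\langle\psi_++\psi_-,(\alpha\cdot\nu)(\psi_+-\psi_-)\rangle\,d\sigma .\end{aligned}$$
By (1), the last integrand is $\frac{i\lambda}2\langle\psi_++\psi_-,B(\psi_++\psi_-)\rangle$, which is purely imaginary. Thus $A_0$ is symmetric. By (5) and Step 2, both operators $A_0\mp i\mu$ are onto. Hence $A_0$ is self-adjoint [RS, Theorem VIII.3].

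**Step 4: convergence.** Put $R_\varepsilon=R_\varepsilon(z)=(A_\varepsilon-z)^{-1}$ for $0\le\varepsilon\le\eta_0$. By (5), $R_\varepsilon M_\varepsilon=U_\varepsilon Q$. Subtracting the case $\varepsilon=0$ gives
$$R_\varepsilon-R_0=\big[(U_\varepsilon-U_0)Q-R_\varepsilon(M_\varepsilon-M_0)\big]M_0^{-1},\tag{7}$$
where
$$U_\varepsilon-U_0=(c_\varepsilon-c_0)+(s_\varepsilon-s_0)J,\qquad M_\varepsilon-M_0=(c_\varepsilon-c_0)+(s_\varepsilon-s_0)T .$$
Both differences tend to zero strongly, by dominated convergence. Since $\|R_\varepsilon\|\le1/\mu$, (7) shows that $R_\varepsilon\to R_0$ strongly.

Convergence at any other non-real point $\zeta$ follows from the standard identity
$$R_\varepsilon(\zeta)-R_0(\zeta)=\big(1+(\zeta-z)R_\varepsilon(\zeta)\big)\big(R_\varepsilon(z)-R_0(z)\big)\big(1+(\zeta-z)R_0(\zeta)\big).\tag{8}$$
This proves Theorem 1(a). ∎

## 3. Translation into the notation of Mas and Pizzichillo

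### 3.1 The limit operator: proof of Theorem 1(b)

The fundamental solution of $H$ is
$$\phi(x)=\frac{e^{-m|x|}}{4\pi|x|}\Big(m\beta+(1+m|x|)\,i\alpha\cdot\frac{x}{|x|^2}\Big).$$
For $G\in L^2$ and $g\in L^2(\Sigma;\mathbb C^4)$, put
$$\Phi(G,g)=H^{-1}G+\phi*(g\sigma),\qquad \Phi_\sigma G=(H^{-1}G)|_\Sigma,$$
$$C_\sigma g(x)=\mathrm{p.v.}\!\int_\Sigma\phi(x-y)g(y)\,d\sigma(y)\qquad(x\in\Sigma).$$
The operator $\widetilde A=H+\lambda B\delta_\Sigma$ of [MP], which goes back to [AMV], is given by
$$D(\widetilde A)=\{\Phi(G,g):\ \lambda\Phi_\sigma G=-(B+\lambda C_\sigma)g\},\qquad \widetilde A\,\Phi(G,g)=G .$$
We use the two standard facts that underlie this definition [AMV, §§2–3].

- We have $\phi*(g\sigma)\in L^2$ and $\langle\phi*(g\sigma),G\rangle=\langle g,\Phi_\sigma G\rangle_{L^2(\Sigma)}$.
- The operator $C_\sigma$ is bounded on $L^2(\Sigma;\mathbb C^4)$, and it is symmetric because $\phi(-x)=\phi(x)^*$. The nontangential limits of $\phi*(g\sigma)$ from $\Omega_\pm$ equal $C_\sigma g\mp\frac i2(\alpha\cdot\nu)g$ almost everywhere (Plemelj's formula).

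A self-adjoint operator has no proper symmetric extension. So it suffices to show that $\widetilde A$ is symmetric and extends $A_0$.

For $\psi=\Phi(G,g)\in D(\widetilde A)$, we have
$$\langle\psi,\widetilde A\psi\rangle=\langle H^{-1}G,G\rangle+\langle g,\Phi_\sigma G\rangle_{L^2(\Sigma)} .$$
If $\lambda=0$, then $g=0$. Otherwise $\Phi_\sigma G=-(\lambda^{-1}B+C_\sigma)g$. In both cases the right side is real, so $\widetilde A$ is symmetric.

Now let $\psi\in D(A_0)$, and put $G=A_0\psi$ and $g=i(\alpha\cdot\nu)(\psi_+-\psi_-)$. Integration by parts gives $H\psi=G+g\sigma$ as distributions on $\mathbb R^3$. Since $H^2=-\Delta+m^2$ is injective on tempered distributions, $\psi=\Phi(G,g)$.

The function $\phi*(g\sigma)=\psi-H^{-1}G$ is smooth off $\Sigma$ and belongs to $H^1$ on each of $\Omega_\pm$. Its traces are its limits along almost every normal line, so they agree with its nontangential limits. Plemelj's formula therefore gives
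$$\tfrac12(\psi_++\psi_-)=\Phi_\sigma G+C_\sigma g .$$
Condition (1) now reads $g+\lambda B(\Phi_\sigma G+C_\sigma g)=0$. Multiplying by $B$ shows that $\psi\in D(\widetilde A)$, and $\widetilde A\psi=G=A_0\psi$. ∎

### 3.2 The coupling constants: proof of Theorem 1(c)

The Hilbert–Schmidt norm of $K$ is $\frac12\|V\|_{L^1}<1$, so $1+\kappa K^2$ is invertible.

Let $\vartheta$ be the primitive of $q=uv$ with $\vartheta(\pm1)=\pm a/2$. For $F\in C^1(\mathbb R)$, the fundamental theorem of calculus gives
$$K\big(uF'(\vartheta)\big)=iu\Big(F(\vartheta)-\frac{F(a/2)+F(-a/2)}2\Big).$$
Taking $F=s$ and then $F=\kappa c$, we obtain
$$K\big(u\,c(\vartheta)\big)=iu\,s(\vartheta),\qquad K\big(u\,s(\vartheta)\big)=i\kappa u\,\big(c(\vartheta)-c(a/2)\big).$$
Hence $(1+\kappa K^2)\big(u\,c(\vartheta)\big)=c(a/2)\,u$, and
$$\int v\,(1+\kappa K^2)^{-1}u=\frac1{c(a/2)}\int\vartheta'\,c(\vartheta)=\frac{2s(a/2)}{c(a/2)}=\lambda .$$

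This completes the proof of Theorem 1, and with it the proof of the Mas–Pizzichillo theorem. ∎

## 4. The exact rate: proof of Theorem 2

We keep the notation of §2. If $B=I$, the hypothesis says that $\max\theta-\min\theta<\pi/2$. In particular $|a|<\pi/2$, and we can choose the constant of integration so that $\max|\theta|<\pi/4$.

In both cases we then have
$$c(\theta)\ge2^{-1/2},\qquad \rho_1:=\max_{\mathbb R}|s(\theta)/c(\theta)|<1 .$$
In particular, (3) holds. Take $\mu$ with $\rho_1(1+L/\mu)<1$. By (6), the Neumann series now inverts every $M_\varepsilon$, with a bound independent of $\varepsilon$. So (5) gives
$$R_\varepsilon(z)=U_\varepsilon QM_\varepsilon^{-1}\qquad(z=\pm i\mu,\ \ 0\le\varepsilon\le\eta_0).\tag{9}$$
By (8), and by (8) with $z$ and $\zeta$ exchanged, it suffices to prove both bounds for $z=i\mu$.

**Upper bound.** Let $P_\varepsilon$ be multiplication by the indicator of $\{|d|<\varepsilon\}$. This indicator equals $n\cdot\nabla d_\varepsilon$ almost everywhere, where $d_\varepsilon=\max(-\varepsilon,\min(d,\varepsilon))$. Hence, for $w\in H^1$,
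$$\|P_\varepsilon w\|^2=-\int d_\varepsilon\operatorname{div}(|w|^2n)\,dx\le C\varepsilon\|w\|_{H^1}^2 .$$
Thus $\|P_\varepsilon Q\|\le C\varepsilon^{1/2}$ for both signs of $z$. Since $P_\varepsilon$ commutes with $U_\varepsilon$, taking adjoints and using (9) at $\bar z$ gives
$$\|R_\varepsilon(z)P_\varepsilon\|=\|P_\varepsilon R_\varepsilon(\bar z)\|\le C\varepsilon^{1/2}.\tag{10}$$
The functions $c_\varepsilon-c_0$ and $s_\varepsilon-s_0$ vanish outside the layer, so (7) can be written as
$$R_\varepsilon-R_0=\big[(U_\varepsilon-U_0)\,P_\varepsilon Q-R_\varepsilon P_\varepsilon\,(M_\varepsilon-M_0)\big]M_0^{-1}.\tag{11}$$
Both terms have norm $O(\varepsilon^{1/2})$.

**Lower bound.** Take $w\in C_c^\infty(\mathbb R^3;\mathbb C^4)$ equal to a constant vector $\xi\ne0$ on $\{|d|\le\eta_0\}$. Put $f=M_0(H-z)w$. By (11),
$$(R_\varepsilon-R_0)f=(U_\varepsilon-U_0)w-R_\varepsilon P_\varepsilon(M_\varepsilon-M_0)(H-z)w .$$
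The second term is $o(\varepsilon^{1/2})$, by (10) and the strong convergence $M_\varepsilon\to M_0$. For the first term, the substitution $x=y+\varepsilon t\nu(y)$ gives
$$\lim_{\varepsilon\to0}\frac{\|(U_\varepsilon-U_0)w\|^2}{\varepsilon}=\int_\Sigma\int_{-1}^1\Big|\big(e^{\theta(t)J(y)}-e^{\theta(\operatorname{sgn}t)J(y)}\big)\xi\Big|^2\,dt\,d\sigma(y).$$

If $V\neq0$, then $\theta$ is continuous and nonconstant. So $\theta(t)\ne\theta(\operatorname{sgn}t)$ on a set of positive measure. For such $t$ the matrix in the integrand is invertible. Indeed, for $B=\beta$ the eigenvalues of $J(y)$ are $\pm1$, while for $B=I$ they are $\pm i$ and $|\theta|<\pi/4$. The limit is therefore positive, which proves the lower bound. ∎
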